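\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\WW}{\mathbb W}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calW}{\mathcal W}
\newcommand{\gera}{\mathfrak a}
\newcommand{\gerb}{\mathfrak b}
\newcommand{\gerc}{\mathfrak c}
\newcommand{\gerd}{\mathfrak d}
\newcommand{\gerl}{\mathfrak l}
\newcommand{\gerp}{\mathfrak p}
\newcommand{\gerq}{\mathfrak q}
\newcommand{\gerC}{\mathfrak C}
\newcommand{\gerP}{\mathfrak P}
\newcommand{\gerQ}{\mathfrak Q}
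\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Primitive Divisors of Genus 2 Curves with Complex Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this paper is to find primes at which one curve of genus $2$ with complex multiplication degenerates while its conjugates do not. There are two reasons to look for such primes. They make up the top of the factorization of the denominators met in the CM method for constructing curves over finite fields. They also decide whether the class invariants of a quartic CM field are units, a question that comes from Stark's conjecture. We describe both problems and then state the result.

\medskip

Let $K$ be a primitive quartic CM field, with discriminant $d_K$ and real quadratic subfield $F$. The Igusa invariants of a curve whose Jacobian has CM by $\calO_K$ fail to be integral at the primes where the Jacobian becomes a polarized product of elliptic curves. Goren and Lauter bounded these primes in \cite{GL1} and their exponents in \cite{GL}. Formulas for the intersection numbers involved are due to Bruinier and Yang \cite{BY, Yang}, Howard and Yang \cite{HY}, Lauter and Viray \cite{LV}, and Andreatta, Goren, Howard and Madapusi Pera \cite{AGHM}. These formulas express the answer through the factorization of values of quadratic polynomials, and so leave open which primes occur. In that direction, \cite{GL2} studies when a given prime occurs, and Habegger and Pazuki \cite{HP} show, for cyclic $K$ and fixed $F$, that only finitely many of the curves have good reduction everywhere. The corresponding results in genus $1$ are \cite{Hab, BHK}.

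\medskip

Elliptic units are quotients of CM values of the cusp form of weight $12$. In search of a similar source of units for $K$, de Shalit and Goren \cite{DSG} used the Siegel cusp form $\Theta$ of weight $10$ to define algebraic numbers
\[
u(A;\gera,\gerb)=\frac{\Theta(A)\,\Theta(\gera\gerb A)}{\Theta(\gera A)\,\Theta(\gerb A)},
\]
where $A$ is an abelian surface with CM by $\calO_K$ and $\gera,\gerb$ are polarized ideal classes. Whether these \emph{class invariants} are units is the question left open in the introduction of \cite{GL}. The form $\Theta$ vanishes on products of elliptic curves, so only primes of bad reduction can divide $u(A;\gera,\gerb)$. But the existence of bad primes, even of many, settles nothing, because their contributions to the numerator and the denominator may cancel. One needs a prime that tells the four surfaces apart.

We show that such primes exist. Let $\calC$ be the set of curves of genus $2$ with CM by $\calO_K$ and a given CM type.

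\medskip

\noindent\textbf{Theorem~\ref{thm:main}.} \emph{Let $F$ be a real quadratic field other than $\QQ(\sqrt2)$, $\QQ(\sqrt3)$, $\QQ(\sqrt7)$, and order the quartic CM fields $K\supset F$ by discriminant.}
\begin{enumerate}
\item \emph{For all $K$ outside a set of density zero, every curve in $\calC$ has bad reduction at some prime of $\Qbar$ where all the other curves in $\calC$ have good reduction.}
\item \emph{Let $B,k\ge1$. Suppose that no square larger than $B$ divides $d_K$, and that $d_K$ is large in terms of $F,B,k$. Given a curve in $\calC$ and $k$ others, there are at least $\sqrt{d_K}/\log d_K$ primes $p>\sqrt{d_K}$ lying under a prime of $\Qbar$ where the first curve has bad reduction and the $k$ others have good reduction.}
\item \emph{If $K$ is as in \emph{(2)} and $\sharp\,\calC$ is odd, the divisors of the values $\Theta(A)$, $A\in\calC$, are linearly independent.}
\end{enumerate}

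\medskip

The answer to the question about units is therefore negative in a strong sense (Corollaries~\ref{cor:group} and~\ref{cor:single}). In cases (1) and (3) the class invariants generate a free abelian group of rank $\sharp\,\calC-1$ that contains \emph{no unit other than $1$}. In case (2) no class invariant with $\gera,\gerb\neq1$ is even integral. On the other hand, these invariants are good generators of class fields. Case (3) includes the fields with $d_K=D^2\Delta$, where $D$ is a fixed prime and $\Delta$ is a large prime.

The theorem does not cover every quartic CM field. Cyclic fields have density zero and large square factors in their discriminants, and we prove nothing about them. Part (1) uses only classical results. Parts (2) and (3) also use the zero-free half-plane for Hecke $L$-functions from the recent preprints \cite{OAI, Liu}, which enters only through Lemma~\ref{lem:primes}.

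\medskip

The proof has a geometric half and an analytic half. To a product decomposition of the reduction of $A$ one attaches an element $\alpha$ of the real subfield of the reflex field, of size about $X\asymp\sqrt{d_K}$. This construction is taken from \cite{BY, HY, AGHM}. In \S\S\ref{sec:idem}--\ref{sec:red} we develop it for individual curves, allowing any ramification at the small primes. We determine all the curves that degenerate at a prime factor of $\alpha$ whose norm is well above $X$.

It remains to find $\alpha$ with such a factor. For almost all $K$ the circle method, used as by Davenport and Heilbronn \cite{DH}, makes $\alpha$ essentially prime (\S\ref{sec:circle}). For an individual $K$ we use Iwaniec's half-dimensional sieve together with a parity constraint, following the plan of \cite{Iw1}. That sieve stops just below $X$, and crossing $X$ is a form of the problem of Chebyshev and Hooley \cite{Hooley} for a polynomial whose discriminant is as large as its values. We cross it in \S\ref{sec:sieve} with the estimate of Duke, Friedlander and Iwaniec for roots of quadratic congruences \cite{DFI}.

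\section{Curves of genus 2 and their class invariants}

\subsection{Complex multiplication}
We refer to \cite{Shimura} for this subsection. Let $K$ be a non-Galois quartic CM field, $F=\QQ(\sqrt D)$ its real subfield, of discriminant $D$, and $\Phi=\{\sigma_1,\sigma_2\}$ a CM type. Let $E\subset\Qbar\subset\mathbb C$ be the reflex field. Its real subfield is $M=\QQ(\sqrt{d_K})$, whose discriminant we call $\Delta$. The embeddings $a\mapsto a_\Psi$ of $E$ are indexed by the four CM types $\Psi=\Phi,\bar\Phi,\Phi',\bar\Phi'$. The type norm $N_\Phi\colon K\to E$ and the reflex norm $N^\ast\colon E\to K$ are given by
\[
N_\Phi(\gamma)_\Psi=\prod_{\sigma\in\Psi}\sigma(\gamma),\qquad \sigma(N^\ast a)=\prod_{\Psi\ni\sigma}a_\Psi .
\]

Let $\calC$ be the set of isomorphism classes of principally polarized abelian surfaces over $\Qbar$ with CM by $\calO_K$ of type $\Phi$. They are Jacobians, and we identify them with their curves. Let $\gerC$ be the group of pairs consisting of a fractional ideal $\gera$ of $K$ and a totally positive generator of $\gera\bar\gera$ in $F$, modulo the pairs $(\gamma\calO_K,\gamma\bar\gamma)$. It acts simply transitively on $\calC$ by $\gera A=\gera\otimes_{\calO_K}A$, the polarization being divided by the generator. This operation commutes with reduction, and it multiplies the homology, Tate modules and covariant Dieudonn\'e modules by $\gera$.

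For an ideal $\gerd$ of $E$, let $[\gerd]\in\gerC$ be the class of $(N^\ast\gerd,N\gerd)$. These classes form a subgroup $G$. The group $\Gal(\Qbar/E)$ acts on $\calC$ through a surjection onto $G$, which cuts out a class field $L/E$.

\subsection{Valuations}
Let $\gerP$ be a prime of $\Qbar$ over $p$, with $\val_\gerP(p)=1$. Every $A\in\calC$ reduces modulo $\gerP$ to an abelian surface $\bar A$. The stable reduction of the curve is singular if and only if $\bar A$ is a polarized product of elliptic curves, that is, if and only if $\End(\bar A)$ contains a self-adjoint idempotent $e\neq0,1$. In that case we call $A$ \emph{bad} at $\gerP$. The pair $\{e,1-e\}$ is then unique.

Normalize $\Theta$ to have coprime integral Fourier coefficients. Put $i_\gerP(A)=\val_\gerP\Theta(A,\omega)$, where $\omega$ generates the invariant $2$-forms on a good model at $\gerP$. On the moduli scheme with a level structure prime to $p$, the divisor of $\Theta$ is a fixed positive multiple of the locus of products; see \cite[\S\S2.5, 2.6, 4]{GL}. Hence $i_\gerP(A)\ge0$, with strict inequality exactly when $A$ is bad. The function $\gerP\mapsto i_\gerP(A)$ is what we call the \emph{divisor of} $\Theta(A)$.

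The surfaces $A,\gera A,\gerb A,\gera\gerb A$ have the same Lie algebra over $\Qbar$, and $u(A;\gera,\gerb)$ is defined by evaluating $\Theta$ on the same $2$-form for all four. Replacing $\gera$ by $\gamma\gera$ multiplies $\Theta(\gera A)$ by $N_\Phi(\gamma)^{-10}$. So $u(A;\gera,\gerb)$ depends only on the classes of $\gera,\gerb$ in $\gerC$. Choosing representatives prime to $p$, we get
\begin{equation}\label{eq:val}
\val_\gerP u(A;\gera,\gerb)=i_\gerP(A)+i_\gerP(\gera\gerb A)-i_\gerP(\gera A)-i_\gerP(\gerb A).
\end{equation}

\subsection{Standing notation}
Fix $F$ with $D\neq8,12,28$, and fix $B\ge1$. Let $\calK(B)$ be the set of non-Galois $K\supset F$ such that no square larger than $B$ divides $d_K$. For these fields $d_K/B\le\Delta\le d_K$. A Galois field satisfying the same condition on $d_K$ has $d_K\le BD$, so only finitely many fields have been discarded. Until \S\ref{sec:main} we assume $K\in\calK(B)$. Implied constants may depend on $F$, $B$ and the integer $k$ of the main theorem.

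Let $x=1$ if $D$ is odd, $x=2$ if $8\mid D$, and $x=4$ otherwise. Put $m=(D-x^2)/4$. Then
\begin{equation}\label{eq:m}
\gcd(m,D)=1,\qquad D/4<2m.
\end{equation}
This is the only place where the three fields are excluded. The primes dividing $m$ split in $F$, and if $2$ splits in $F$ then $2\mid m$. Finally, put
\[
b=8Dm\cdot\lceil2\sqrt B\rceil!,\qquad X=bm\sqrt\Delta,\qquad \alpha_n=n+bm\sqrt\Delta,\qquad \calN(n)=X^2-n^2,
\]
and let $S$ be the set of primes dividing $b$. A prime $\ell\notin S$ does not divide $\alpha_n$ in $\calO_M$. So at most one prime of $M$ over $\ell$ divides $\alpha_n$, and it has degree one.

\section{Idempotents and complex multiplication}\label{sec:idem}

\subsection{A hermitian line over the reflex field}
Let $R$ be a field of characteristic zero. Let $H$ be a free $K\otimes R$-module of rank one, with a symplectic form for which the adjoint of $\gamma\in K$ is $\bar\gamma$. Let $\calW(H)$ be the space of self-adjoint endomorphisms that anticommute with $\sqrt D$. If $H$ is a lattice, $\calW(H)$ denotes the elements preserving it.

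Over $\bar R$, the space $H$ is the sum of two symplectic planes $H',H''$, the eigenspaces of $F$, and of four lines $H_\sigma$, the eigenspaces of $K$. An element $w\in\calW(H)$ consists of a map $H'\to H''$ and its adjugate. Thus $w^2$ is a scalar $Q(w)$, and
\[
\calW(H)\otimes\bar R=H'\otimes H''=\bigoplus_\Psi\calW_\Psi,\qquad \calW_{\{\sigma,\tau\}}=H_\sigma\otimes H_\tau .
\]
The operator $w\mapsto\gamma w\bar\gamma$ acts on $\calW_\Psi$ by $N_\Phi(\gamma)_\Psi$. Since the type norms span $E$, these operators make $\calW(H)$ a free $E\otimes R$-module of rank one. The form $Q$ pairs $\calW_\Psi$ with $\calW_{\bar\Psi}$. Hence $Q=\Tr_{M/\QQ}\circ\, q$ for a hermitian form $q$ with values in $M\otimes R$. The two components of $t=q(w)$ are
\[
t_1=Q(w_\Phi+w_{\bar\Phi}),\qquad t_2=Q(w_{\Phi'}+w_{\bar\Phi'}).
\]

Let $w_{\sigma\tau}$ be the matrix entries of $w$. They vanish unless $\sigma|_F\ne\tau|_F$, and these pairs are the edges of a $4$-cycle. On an edge, $w_{\sigma\tau}w_{\tau\sigma}$ equals $t_1$ if exactly one of $\sigma,\tau$ lies in $\Phi$, and equals $t_2$ otherwise. Therefore
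\begin{equation}\label{eq:trace}
\Tr(w\gamma w\gamma')=\sum_{\sigma,\tau}w_{\sigma\tau}w_{\tau\sigma}\,\sigma(\gamma)\tau(\gamma')
\end{equation}
is a linear function of $t$ that does not depend on $H$. In particular, if $\bar\delta=-\delta$,
\begin{equation}\label{eq:delta}
\Tr(w^2)=4(t_1+t_2),\qquad \Tr(w\delta w\bar\delta)=4N_\Phi(\delta)(t_1-t_2).
\end{equation}

\begin{lem}\label{lem:conj}
Let $w,w'$ be endomorphisms of $H$, not necessarily self-adjoint, that anticommute with $\sqrt D$ and have scalar squares. Suppose $w_{\sigma\tau}w_{\tau\sigma}=w'_{\sigma\tau}w'_{\tau\sigma}\ne0$ on every edge. Then $w$ and $w'$ are conjugate under $(K\otimes\bar R)^\times$.
\end{lem}

\begin{proof}
Conjugating by a diagonal matrix, we make the entries of $w$ and $w'$ agree on three of the four edges. The entry of $w^2$ in position $(\sigma,\bar\sigma)$ vanishes, so $w_{\sigma\tau}w_{\tau\bar\sigma}+w_{\sigma\bar\tau}w_{\bar\tau\bar\sigma}=0$, and the same holds for $w'$. This forces agreement on the fourth edge.
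\end{proof}

Let $T$ be the torus of elements $g$ of $K^\times$ for which $g\bar g$ is a scalar. Then $gwg^{-1}=\epsilon(g)w$, where $\epsilon(g)=N_\Phi(g)/g\bar g$ has norm one from $E$ to $M$. The formulas for $N_\Phi$ and $N^\ast$ show that
\begin{equation}\label{eq:eps}
\ker\epsilon=\mathbb G_m,\qquad \epsilon(N^\ast a)=a/\bar a .
\end{equation}
By Hilbert's Theorem 90, $T(\QQ_\ell)=\QQ_\ell^\times\cdot N^\ast(E\otimes\QQ_\ell)^\times$, and this group acts transitively on the vectors $w$ with a given invertible value of $q$.

\subsection{The invariants of an idempotent}
An $F$-linear self-adjoint endomorphism of $H$ lies in $F\otimes R$. So a self-adjoint idempotent of rank two has the form
\begin{equation}\label{eq:e}
e=\frac12+\frac{x'\sqrt D}{2D}+w,\qquad w\in\calW(H),\quad Q(w)=\frac{m'}D,\quad m'=\frac{D-x'^2}4 .
\end{equation}
Conversely, every such expression is a self-adjoint idempotent of rank two. Define $n'$ by
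\[
2Db\sqrt\Delta\,q(w)=n'+bm'\sqrt\Delta,
\]
and call $(x',n')$ the \emph{invariants} of $e$. The invariants of $1-e$ are $(-x',n')$.

For $A\in\calC$, let $\calW(\bar A)$ be the space of self-adjoint elements of $\End^0(\bar A)$ that anticommute with $\sqrt D$. It is an $E$-vector space. By \eqref{eq:delta}, the form $q$ on it takes values in $M$, and it is the same in every $\ell$-adic or crystalline realization. It is totally positive, because the Rosati involution is positive.

\begin{lem}\label{lem:int}
The invariants of a self-adjoint idempotent $e\neq0,1$ of $\End(\bar A)$ are integers, $m'$ is an integer with $0<m'\le D/4$, and $|n'|<bm'\sqrt\Delta$. For an idempotent of a Tate module $T_\ell A$ we have $n'\in\ZZ_\ell$.
\end{lem}

\begin{proof}
The element $e\,\frac{D+\sqrt D}2\,e$ acts on the elliptic curve $e\bar A$ as the rational number $(D+x')/2$. So $x'$ is an integer congruent to $D$ modulo $2$, and $m'$ is a non-zero integer. Total positivity gives the inequalities.

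The elements $\gamma-\bar\gamma$ with $\gamma\in\calO_K$ form an $\calO_F$-module of rank one whose square is the relative discriminant. By Minkowski's theorem it contains some $\delta\ne0$ with $N_{K/\QQ}(\delta)\le d_K$. Now $N_\Phi(\delta)$ is an integer of $M$ with trace zero and square $N_{K/\QQ}(\delta)$. So it equals $b_0\sqrt\Delta/2$ with $b_0\in\ZZ$ and $0<|b_0|\le2\sqrt B$. Since $2Dw=De-\sqrt De\sqrt D$ is integral, \eqref{eq:delta} shows that $8D^2b_0\sqrt\Delta(t_1-t_2)$ is integral. As $8Db_0$ divides $b$, so is $n'=Db\sqrt\Delta(t_1-t_2)$.
\end{proof}

\subsection{Lattices preserved by an idempotent}
Fix $A\in\calC$ and write $H_\ell=T_\ell A$. Call a lattice in $H_\ell\otimes\QQ$ \emph{admissible} if it is stable under $\calO_K$ and self-dual for a scalar multiple of the symplectic form. The admissible lattices are the $gH_\ell$ with $g\in(K\otimes\QQ_\ell)^\times$ and $g\bar g\in\QQ_\ell^\times(\calO_F\otimes\ZZ_\ell)^\times$.

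\begin{lem}\label{lem:good}
Let $\ell\notin S$.
\begin{enumerate}
\item The extension $E/M$ is unramified over $\ell$. The lattice $\calW(H_\ell)$ is free over $\calO_E\otimes\ZZ_\ell$, and $\sqrt\Delta\,q$ takes a unit value on a generator.
\item Every admissible lattice is $gH_\ell$ with $g\in T(\QQ_\ell)$. It is a scalar multiple of $H_\ell$ if and only if $\epsilon(g)$ is a unit.
\end{enumerate}
\end{lem}

\begin{proof}
The prime $\ell$ is odd and unramified in $F$, and $\ell^2\nmid d_K$. After an unramified base change, $\calO_K\otimes\ZZ_\ell$ becomes a product $\calO'\times\calO''$ of maximal quadratic orders, one of which is split. Then $\calO'\otimes\calO''$ is a product of two copies of the other one, exchanged by complex conjugation. So it is the maximal order in the base change of $E$, and $E/M$ is unramified. This order preserves the self-dual lattice $H'\otimes H''$. Since $\sqrt\Delta$ generates the different, (1) follows.

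At most one prime of $F$ over $\ell$ ramifies in $K$, and it has degree one. So every unit of $\calO_F\otimes\ZZ_\ell$ is an element of $\ZZ_\ell^\times$ times the norm of a unit. This gives the first assertion of (2). If $\epsilon(g)$ is a unit, it equals $a/\bar a$ for a unit $a$, since $E/M$ is unramified. Then $g\in\QQ_\ell^\times N^\ast a$ by \eqref{eq:eps}. The converse is clear.
\end{proof}

At the primes of $S$ we make no attempt to describe $\calW(H_\ell)$. It is enough to put one idempotent in general position.

\begin{lem}\label{lem:small}
For every $\ell\in S$ there is a self-adjoint idempotent $e$ of $H_\ell$, with first invariant $x$, such that:
\begin{enumerate}
\item the only admissible lattices preserved by $e$ are the scalar multiples of $H_\ell$;
\item if $\ell\mid m$, then $\Tr(w\gamma w\gamma')$ is a unit for some $\gamma,\gamma'\in\calO_K\otimes\ZZ_\ell$.
\end{enumerate}
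Both properties hold for every such idempotent congruent to $e$ modulo $\ell$.
\end{lem}

\begin{proof}
As a symplectic $\calO_F\otimes\ZZ_\ell$-module, $H_\ell$ is free of rank two and self-dual, and all such modules are isomorphic. One of them is $\ZZ_\ell^2\oplus\ZZ_\ell^2$, with the determinant form on each summand, and with $\omega=(x+\sqrt D)/2$ acting by
\[
\omega(v_1,v_2)=(xv_1+\varphi^\vee v_2,\ \varphi v_1),\qquad \varphi=\mathrm{diag}(1,m),\quad\varphi^\vee=\mathrm{diag}(m,1).
\]
The projection $e$ to the first summand has first invariant $x$. We are free to change the identification of $H_\ell$ with this module by $\SL_2(\calO_F\otimes\ZZ_\ell)$.

For a prime $\gerl\mid\ell$ of $F$, define a \emph{$K$-line} to be an $\calO_K$-submodule of $(H_\ell/\ell)_\gerl$ that is free of rank one over $(\calO_F/\ell)_\gerl$. Looking at the ideals of $(\calO_K/\ell)_\gerl$, one sees that there are at most two $K$-lines, and that if there are two they are complementary. The group $\SL_2$ is transitive on ordered pairs of complementary free lines.

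Suppose that $e$ preserves an admissible lattice that is not a scalar multiple of $H_\ell$. Scale the lattice so that it lies in $H_\ell$ but not in $\ell H_\ell$. Its image $U$ in $H_\ell/\ell$ is non-zero and stable under $\calO_K$ and $e$. By admissibility, every component $U_\gerl$ is a proper submodule. We choose the identification so that no such $U$ exists.

Suppose first that $\ell\nmid m$. Using $\varphi$ to identify the two summands, the module becomes $\calO_F\otimes\ZZ_\ell^2$, and $\omega,e$ generate all the endomorphisms of the first factor. Hence $U=(\calO_F/\ell)\otimes N$ for a line $N\subset\FF_\ell^2$, and each $U_\gerl$ is a $K$-line. We prevent this as follows.
\begin{itemize}
\item If $\ell$ is inert, we place the $K$-lines among the $\ell^2-\ell\ge2$ lines that are not defined over $\FF_\ell$.
\item If $\ell$ is ramified, with uniformizer $\varpi$, we place them among the lines spanned by $(1,\varpi)$ and $(\varpi,1)$.
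\item If $\ell$ is split, then $\ell\ge3$. We place them in $\{0,\infty\}$ at one prime over $\ell$ and in $\{1,-1\}$ at the other.
\end{itemize}

Suppose now that $\ell\mid m$. Then $H_\ell=H'\oplus H''$, and $w$ is the off-diagonal part of $e$. It consists of an integral map $s\colon H'\to H''$ and its adjugate $s^\vee$. Modulo $\ell$ we have $s^\vee s=m/D=0$. Also $s\ne0$ modulo $\ell$, because $e$ does not commute with $\omega$ modulo $\ell$. So $s$ has rank one modulo $\ell$, with kernel $N'$ and image $N''$, and $s^\vee$ has kernel $N''$ and image $N'$. A plane over $\FF_\ell$ contains at least three lines, so we may arrange that neither $N'$ nor $N''$ is a $K$-line.

Write $U=U'\oplus U''$, where each summand is zero or a $K$-line. If $U'\ne0$ then $N''=sU'\subset U''$, which is impossible. The case $U''\neq0$ is symmetric. This proves (1).

For (2), let $\gamma'$ and $\gamma$ be ring generators of the components of $\calO_K\otimes\ZZ_\ell$ acting on $H'$ and $H''$. Modulo $\ell$, the map $s^\vee\gamma s\gamma'$ has image in $N'$. It is non-zero on $N'$, since $\gamma'N'\not\subset N'$ and $\gamma N''\not\subset N''$. So its trace is a unit.

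All these arguments use $e$ only modulo $\ell$.
\end{proof}

\begin{lem}\label{lem:class}
There is a positive integer $R_0$, depending only on $F$ and $B$ and having prime factors only in $S$, with the following property. For every $A\in\calC$ there is a residue class $n_A\bmod R_0$ such that, for all $n\equiv n_A$ and all $\ell\in S$, the module $H_\ell$ has an idempotent as in Lemma~\ref{lem:small} with invariants $(x,n)$. On this class the $S$-part of $\calN(n)$ is a constant $s_A\ll1$.
\end{lem}

\begin{proof}
The idempotents with first invariant $x$ form the smooth, geometrically irreducible quadric $Q(w)=m/D$. The map $q$ from this quadric to the line $t_1+t_2=m/D$ is non-constant. So the image of any non-empty open set of $\ell$-adic points contains a ball, on which we may take $t_1t_2$ to have constant finite valuation.

There are only finitely many possibilities for the algebra $K\otimes\QQ_\ell$ together with the symplectic module $H_\ell$. Hence the radius of the ball and this valuation may be chosen from a finite set. We have $n=Db\sqrt\Delta(t_1-t_2)\in\ZZ_\ell$ and $\calN(n)=4D^2b^2\Delta\,t_1t_2$, and $\val_\ell\Delta\le3$. The Chinese remainder theorem finishes the proof.
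\end{proof}

From now on, a prime of $M$ is called \emph{split} or \emph{inert} according to its behaviour in $E$.

\begin{lem}\label{lem:parity}
Let $n\equiv n_A\pmod{R_0}$ and $|n|<X$. The number of inert primes outside $S$ dividing $\alpha_n$, counted with multiplicity, is odd.
\end{lem}

\begin{proof}
Consider the hermitian line $\calW(H_1(A,\QQ))$. A real vector in $\calW_{\Phi'}+\calW_{\bar\Phi'}$ commutes with the complex structure. It is therefore symmetric for the positive definite form of the polarization, and its square is positive. A real vector in $\calW_\Phi+\calW_{\bar\Phi}$ anticommutes with the complex structure, so it is skew and its square is negative.

Thus the totally positive number $t=\alpha_n/(2Db\sqrt\Delta)$ fails to be a value of $q$ at exactly one real place. By Hilbert reciprocity it fails at an odd number of finite places. By Lemma~\ref{lem:class} it does not fail over $S$. By Lemma~\ref{lem:good} it fails outside $S$ exactly at the inert primes where $\alpha_n$ has odd valuation.
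\end{proof}

\section{Reduction modulo a large prime}\label{sec:red}

Let $\gerP$ lie over an odd prime $p\nmid d_K$, let $\gerp=\gerP\cap M$, and let $\WW=W(\bar\FF_p)$. Every $A\in\calC$ has a good model over $\WW$ \cite[Lemma 2.7.1]{GL}. The covariant Dieudonn\'e module $\DD$ of $\bar A$ is the de Rham homology of this model. It is a sum of four free modules $\DD_\sigma$ of rank one, and the Hodge filtration is the sum of those with $\sigma\in\bar\Phi$.

\begin{lem}\label{lem:lift}
Let $e\neq0,1$ be a self-adjoint idempotent of $\bar A$, written as in \eqref{eq:e}. If $e$ lifts to $A\otimes\WW/p^j$, then $\val_\gerp q(w)\ge j$. In particular $\val_\gerp q(w)\ge1$ always holds.
\end{lem}

\begin{proof}
The element $w$ preserves $\DD$, and it preserves the Hodge filtration modulo $p^j$. So its entry from $\DD_{\bar\sigma_2}$ to $\DD_{\sigma_1}$ is divisible by $p^j$. The product of this entry and the opposite one is $t_1$.
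\end{proof}

\begin{prop}\label{prop:red}
Let $A\in\calC$, $n\equiv n_A\pmod{R_0}$ and $0<|n|<X$. Suppose that the prime-to-$S$ part of the ideal $(\alpha_n)$ is $\gerp\gerq_1\cdots\gerq_r$, where $\gerp$ is inert of norm $p>DX$ and the $\gerq_i$ are distinct split primes. Choose primes $\gerQ_i\mid\gerq_i$ of $E$, put $\gerc=\gerQ_1\cdots\gerQ_r$, and let $\gerP\mid\gerp$.

Then there is $A'\in GA$ such that the members of $\calC$ that are bad at $\gerP$ are exactly the $[\gerd]A'$ with $\gerd\mid\gerc$. These $2^r$ surfaces are distinct, and $i_\gerP$ takes the same value on all of them.
\end{prop}

\begin{proof}
Put $t=\alpha_n/(2Db\sqrt\Delta)$. Since $p\mid\calN(n)$ and $p\nmid n$, we have $p\nmid\Delta$, hence $p\nmid d_K$. Thus $p=\gerp\gerp'$ in $M$, with $\val_\gerp t=1$ and $\val_{\gerp'}t=0$.

\medskip
\noindent\textbf{Step 1: The place $p$.} The Frobenius $\phi$ at $\gerP$ induces complex conjugation on $E$, so $\phi\Phi=\bar\Phi$. The crystalline Frobenius maps $\DD_\sigma$ onto $\DD_{\phi\sigma}$ or onto $p\DD_{\phi\sigma}$, depending on which of $\Phi,\bar\Phi$ contains $\sigma$. So all slopes equal $1/2$ and $\bar A$ is supersingular, in agreement with \cite[\S3.5]{GL}. Consequently $\calW(\bar A)$ is a totally positive hermitian line over $E$. Its completion at $\ell\ne p$ is $\calW(H_\ell\otimes\QQ)$, and its completion at $p$ is the space of Frobenius invariants in $\calW(\DD[1/p])$.

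Conjugation by Frobenius maps the lattice in $\calW_\Psi$ onto $p^{j}$ times the lattice in $\calW_{\phi\Psi}$. Here $j=\pm1$ for $\Psi=\Phi,\bar\Phi$, and $j=0$ for the other two types. Hence, for an invariant vector $w$, the valuations of $w_\Phi$ and $w_{\bar\Phi}$ differ by one. If $\gerp'$ is inert, the valuations of $w_{\Phi'}$ and $w_{\bar\Phi'}$ are equal.

It follows that $q$ represents the elements of odd valuation at $\gerp$, and that a vector with $\val t_1=1$ is integral there. At $\gerp'$, whether it is split or inert, every unit is the value of an integral vector. So $t=q(w_p)$ for some invariant vector $w_p$ preserving $\DD$.

\medskip
\noindent\textbf{Step 2: Existence.} For $\ell\in S$, let $w_\ell$ come from the idempotent of Lemma~\ref{lem:class}. For $\ell\notin S\cup\{p\}$, Lemma~\ref{lem:good} gives a generator $w_\ell$ of $\gerc\,\calW(H_\ell)$ with $q(w_\ell)=t$. By the Hasse norm theorem there is $w\in\calW(\bar A)$ with $q(w)=t$.

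Choose $g_\ell\in T(\QQ_\ell)$ with $g_\ell^{-1}wg_\ell=w_\ell$ for every $\ell$, including $p$. For almost all $\ell$ we may take $w_\ell=w$ and $g_\ell=1$. The ideal generated by $(g_\ell)$ is a rational multiple of a reflex norm, so it carries $A$ to some $A'\in GA$. The element
\[
e=\frac12+\frac{x\sqrt D}{2D}+w
\]
preserves all the Tate modules and the Dieudonn\'e module of $\bar A'$. So it is an endomorphism, and $A'$ is bad.

Next we list the ideals $\gerb$ of $K$, with $\gerb\bar\gerb$ generated by a rational number, for which $e$ is an endomorphism of $\gerb\bar A'$. Over $S$, such an ideal is generated by a scalar, by Lemma~\ref{lem:small}. At any other prime it is generated by some $g\in T(\QQ_\ell)$, and the condition is that $\epsilon(g)^{-1}w$ be integral. At $p$ this forces $\epsilon(g)$ to be a unit, because $\gerp$ is inert and $\val_{\gerp'}t=0$. At $\ell\neq p$ it says that $\epsilon(g)$ generates $\gerd/\bar\gerd$ locally, for a divisor $\gerd$ of $\gerc$.

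By Lemma~\ref{lem:good} and \eqref{eq:eps}, the ideals in question are the rational multiples of the $N^\ast\gerd$ with $\gerd\mid\gerc$. In particular, all the surfaces $[\gerd]A'$ are bad.

\medskip
\noindent\textbf{Step 3: There are no others.} Let $A''\in\calC$ be bad at $\gerP$. Let $e''$ be its idempotent, with associated data $w'',x'',m'',n''$. By Lemma~\ref{lem:lift}, $n''+bm''\sqrt\Delta$ lies in $\gerp$, as does $\alpha_n$. Hence $p$ divides the integer $m''n-mn''$. By Lemma~\ref{lem:int} its absolute value is less than $2m''X<p$, so it vanishes. Thus
\[
q(w'')=(m''/m)\,t .
\]
Let $\ell\mid m$. Since $\ell$ splits in $F$, the element $w''$ preserves $T_\ell A''$. By \eqref{eq:trace} and Lemma~\ref{lem:small}(2), $m''/m$ lies in $\ZZ_\ell$. So $m\mid m''$, and \eqref{eq:m} gives $m''=m$. Replacing $e''$ by $1-e''$ if necessary, we have $x''=x$ and $q(w'')=t$.

Choose a $K$-linear quasi-isogeny $\psi\colon A'\to A''$. By Lemma~\ref{lem:conj}, the equation $\psi^{-1}w''\psi\gamma=\gamma w$ in $\End^0(\bar A')$, which is linear in $\gamma\in K$, has a non-zero solution over $\Qbar_\ell$. So it has one over $\QQ$. Replacing $\psi$ by $\psi\gamma$, we may assume $\psi^{-1}e''\psi=e$.

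The polarization of $A''$ pulls back to that of $A'$ times a totally positive $\beta\in F$. Since $w$ is self-adjoint for both polarizations, it commutes with $\beta$, and so $\beta\in\QQ$. Therefore $A''=\gerb A'$ for one of the ideals listed in Step 2.

\medskip
\noindent\textbf{Step 4: Multiplicities.} An isomorphism $[\gerd]A'\cong[\gerd']A'$ is given by some $\gamma\in T(\QQ)$. By uniqueness of the decomposition, $\gamma e\gamma^{-1}$ equals $e$ or $1-e$. It equals $e$ because $x\ne0$. Then $\epsilon(\gamma)=1$, so $\gerd/\bar\gerd=\gerd'/\bar\gerd'$, and $\gerd=\gerd'$.

Finally, by Lemma~\ref{lem:lift} none of the decompositions lifts to $\WW/p^2$. So each of the $2^r$ surfaces meets the locus of products with multiplicity one.
\end{proof}

We shall also need to know that a class in $G$ contains few ideals of small norm.

\begin{lem}\label{lem:few}
Let $g\in G$ and $Y\ge1$. The number of integral ideals $\gerd$ of $E$ that are prime to $\bar\gerd$ and satisfy $[\gerd]=g$ and $N\gerd\le Y$ is $\ll1+Y^2/X$.
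\end{lem}

\begin{proof}
Fix $A\in\calC$. The group $\Hom_K(gA,A)$ is an invertible $\calO_K$-module, and the values $\psi^\vee\psi$ generate the unit ideal of $F$. For the quadratic form $\Tr_{F/\QQ}(\psi^\vee\psi)$ it is therefore a lattice of rank four and covolume $\asymp\sqrt{d_K}\asymp X$.

Each $\gerd$ gives a vector $\psi$ with $\psi^\vee\psi=N\gerd$, whose image on homology is $N^\ast\gerd\cdot H_1(A,\ZZ)$. Suppose two such vectors have ratio $\beta\in F$. Then $\beta^2\in\QQ$, so $\epsilon(\beta)=\pm1$, and the two ideals coincide by \eqref{eq:eps}.

Thus, if there are at least two ideals, we have two $F$-independent vectors of length $\ll\sqrt Y$. Together with their multiples by $\sqrt D$ they give four independent vectors of that length. The ball of radius $\sqrt{2Y}$ then contains $\ll Y^2/X$ lattice points.
\end{proof}

\section{A lemma in additive number theory}\label{sec:circle}

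The next lemma is the theorem of Davenport and Heilbronn \cite{DH} on sums of a prime and a square, with a congruence condition added. Write $\mathbf e(\theta)=\exp(2\pi i\theta)$.

\begin{lem}\label{lem:circle}
Fix an integer $n_0$ and a positive integer $s$ with prime factors only in $S$. Consider the integers $N\in(Y,2Y]$ such that $N-n^2$ has $S$-part $s$ for every $n\equiv n_0\pmod{R_0}$. All but $O(Y(\log Y)^{-10})$ of them can be written as
\[
N=sp+n^2,\qquad p\text{ prime},\quad n\equiv n_0\pmod{R_0},\quad 0<n\le\sqrt{Y/2}.
\]
\end{lem}

\begin{proof}
Put $f(\theta)=\sum_{p\le2Y}\mathbf e(sp\theta)\log p$, and let $h(\theta)=\sum\mathbf e(n^2\theta)$, summed over the allowed $n$. We must show that $\int_0^1f(\theta)h(\theta)\mathbf e(-N\theta)\,d\theta\ne0$. Let $P=(\log Y)^{20}$, and take the major arcs to be $|\theta-a/q|\le P/Y$ with $q\le P$. The standard estimates used below are in \cite{Vaughan}.

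On the minor arcs, Weyl's inequality gives $|h|^2\ll YP^{-1}\log Y$. Also $\int_0^1|f|^2\ll Y\log Y$. By Bessel's inequality, the minor arcs contribute at most $\sqrt Y/\log Y$ for all but $O(Y(\log Y)^{-16})$ values of $N$.

By the Siegel--Walfisz theorem, the major arcs contribute
\[
J(N)\sum_{q\le P}a_q+O(\sqrt Y/\log Y),\qquad J(N)\asymp\sqrt Y .
\]
Here $a_q$ is the sum, over the reduced residues $a$ modulo $q$, of the mean of $\mathbf e(a(sv+n^2-N)/q)$ for $v\in\hat\ZZ^\times$ and $n\in n_0+R_0\hat\ZZ$. It is multiplicative in $q$. It vanishes unless $q=q_0q_1$, where $q_0\mid sb$ and $q_1$ is squarefree and prime to $b$.

The sum of the $a_{q_0}$ is the local density at $S$, which by hypothesis equals $sb/\varphi(b)$. For the other factor,
\[
a_{q_1}=\frac{\mu(q_1)}{\varphi(q_1)}\Bigl(\frac N{q_1}\Bigr).
\]
For each $q_0$ we compare $\sum_{q_1\le P/q_0}a_{q_1}$ with the product
\[
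\Pi=\prod_{\ell\le P,\ \ell\notin S}(1+a_\ell)\gg1/\log P.
\]
The difference is the sum of the $a_{q_1}$ over those $q_1>P/q_0$ with no prime factor above $P$. The terms with $q_1>Y^{1/10}$ contribute $O(1/\log Y)$, by Rankin's trick with exponent $1/\log P$. For the remaining terms, orthogonality of Jacobi symbols shows that the square of their sum, added over $N\le2Y$, is $\ll Y/P+Y^{1/5}$.

So outside an acceptable set of $N$ we have $\sum_{q\le P}a_q=\frac{sb}{\varphi(b)}\Pi+O(1/\log Y)$. The integral is then $\gg\sqrt Y/\log\log Y$.
\end{proof}

\section{A problem in sieve theory}\label{sec:sieve}

In this section $o(1)$ refers to $X\to\infty$, uniformly for $K\in\calK(B)$.

\subsection{Three quoted results}
The first is the zero-free half-plane. It was proved for Dirichlet $L$-functions in \cite{OAI} and extended to all number fields, with a smaller half-plane, by Cureton and Thorner. The form stated here follows from \cite[Main theorem]{Liu}.

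\begin{thm}\label{thm:qrh}
No Hecke $L$-function of a character of finite order of a number field has a zero with real part greater than $7/8$.
\end{thm}

For the second, consider a set with non-negative weights. For each prime $\ell$ in some collection, let a subset be marked for removal. Suppose that for squarefree $d$ the elements marked at all $\ell\mid d$ have total weight $\mathcal Xg(d)+r_d$, where $g$ is multiplicative and $0\le g(\ell)<1$. Put $V(z)=\prod_{\ell<z}(1-g(\ell))$. Let $\mathcal S(z)$ be the weight of the elements not marked at any $\ell<z$.

\begin{thm}[{Iwaniec \cite[Theorem 1]{Iw2}}]\label{thm:sieve}
Suppose that $C\ge2$ and
\[
V(w)/V(z)\le(\log z/\log w)^\kappa(1+C/\log w)\qquad\text{for all }z>w\ge2.
\]
Let $y\ge z\ge2$ and $s=\log y/\log z$. Then
\[
\mathcal XV(z)(f_\kappa(s)-\eta)-\sum_{d<y}|r_d|\ \le\ \mathcal S(z)\ \le\ \mathcal XV(z)(F_\kappa(s)+\eta)+\sum_{d<y}|r_d|,
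\]
where $\eta\ll_\kappa\exp(\sqrt C)(\log y)^{-1/3}$, and $f_\kappa,F_\kappa$ are the functions of Rosser's sieve. For $1\le s\le3$, $f_{1/2}(s)$ is a positive constant times $s^{-1/2}\int_1^s(v(v-1))^{-1/2}dv$.
\end{thm}

\begin{thm}[{Duke, Friedlander and Iwaniec \cite[Theorem 1.1]{DFI}}]\label{thm:dfi}
Let $\Delta$ be a positive fundamental discriminant, let $h,q\ge1$ be integers, and let $Y\ge1$. Let $f$ be smooth and supported on $[Y,2Y]$, with $|f(y)|\le1$ and $y^2|f''(y)|\le1$. Then, with an absolute implied constant,
\[
\sum_{c\equiv0\ (q)}f(c)\sum_{\substack{\nu\bmod c\\ \nu^2\equiv\Delta}}\mathbf e\Bigl(\frac{h\nu}c\Bigr)\ll h^{1/4}(Y+h\sqrt\Delta)^{3/4}\Delta^{1/8-1/1331}.
\]
\end{thm}

\subsection{Densities of primes}
Let $\chi_F,\chi_M$ be the quadratic characters of $F$ and $M$. For $\ell\notin S$, let $a(\ell)$ be the number of split primes of $M$ of norm $\ell$ minus the number of inert ones. This is the $\ell$-th coefficient of $\zeta_E/\zeta_M$. The number of inert primes of norm $\ell$ is
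\begin{equation}\label{eq:half}
\tfrac12\bigl(1+\chi_M(\ell)-a(\ell)\bigr).
\end{equation}
Let $\calQ$ be the set of primes $\ell\nmid b\Delta$ whose Frobenius in the dihedral closure of $K$ is complex conjugation. Such an $\ell$ has two primes over it in $M$, and both are inert. On the primes $\ell\nmid b\Delta$, the indicator function of $\calQ$ is
\begin{equation}\label{eq:eighth}
\tfrac18(1+\chi_F+\chi_M+\chi_F\chi_M-2a).
\end{equation}

\begin{lem}\label{lem:primes}
Let $\psi$ be one of $\chi_F,\chi_M,\chi_F\chi_M,a$. Then $\sum_{w\le\ell<z}\psi(\ell)/\ell$ is $O(1/\log w)$ if $w\ge(\log X)^{32}$, and it is $O(\log\log\log X)$ for all $w$. In particular $L(1,\chi_M)=(\log X)^{o(1)}$.
\end{lem}

\begin{proof}
Each $\psi$ belongs to an entire Hecke $L$-function of degree at most two over $\QQ$ and of conductor $X^{O(1)}$. By Theorem~\ref{thm:qrh} and the explicit formula, $\sum_{\ell\le w}\psi(\ell)\log\ell\ll w^{7/8}\log^2(Xw)$. Sum by parts above $(\log X)^{32}$, and estimate trivially below.
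\end{proof}

\subsection{Prime factors close to $X$}
Put $\Lambda=\exp((\log X)^{2/5})$.

\begin{lem}\label{lem:upper}
Let $X/\Lambda\le Y\le X\Lambda$. Consider the integers $|n|<X$ such that $\calN(n)$ has a prime factor in $[Y,2Y]$ and has no prime factor in $\calQ$ below $\sqrt X$. Their number is at most $X(\log X)^{-5/4+o(1)}$.
\end{lem}

\begin{proof}
Fix a smooth $f\ge0$ supported in $[1/2,4]$, with $f\ge1$ on $[1,2]$. Fix a Schwartz function $v\ge0$ with $v\ge1$ on $[-1,1]$ and with $\hat v$ of compact support. We sift the pairs $(c,n)$ with $\gcd(c,b)=1$ and $c\mid\calN(n)$, weighted by $f(c/Y)v(n/X)$.

Let $\delta>0$ be a small absolute constant. For $\ell\notin S$ with $\ell<X^\delta$, mark a pair at $\ell$ if $\ell\in\calQ$ and $\ell\mid\calN(n)$, or if $\ell\notin\calQ$ and $\ell\mid c$. Every $n$ in the statement occurs in an unmarked pair of weight at least one.

Let $d=d_1d_2<X^\delta$ be squarefree and prime to $b$, where $d_2$ collects the primes of $\calQ$. Write $c'=\mathrm{lcm}(c,d_2)$. By Poisson summation in $n$, the pairs marked at all $\ell\mid d$ have weight
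\begin{equation}\label{eq:poisson}
\sum_{\substack{d_1\mid c\\ \gcd(c,b)=1}}f\Bigl(\frac cY\Bigr)\frac X{c'}\sum_{h\in\ZZ}\hat v\Bigl(\frac{hX}{c'}\Bigr)\sum_{\substack{\nu\bmod c'\\ \nu^2\equiv\Delta}}\mathbf e\Bigl(\frac{hbm\nu}{c'}\Bigr).
\end{equation}

Only $|h|\ll d\Lambda$ occur. For $h\ne0$, group the terms according to $j=c'/c$, which divides $d_2$. For a given $j$, the conditions on $c'$ are
\[
d\mid c',\qquad \gcd(c'/j,j)=1,\qquad \gcd(c',b)=1.
\]
Remove the last two conditions by M\"obius inversion and apply a smooth partition of unity. What remains are sums of the kind in Theorem~\ref{thm:dfi}, of length $X^{1+O(\delta)}$ and frequency $X^{O(\delta)}$, each multiplied by a factor $O(X/Y)$. So the terms with $h\neq0$ contribute $\ll X^{1-2/1331+O(\delta)}$.

Let $\rho(c)$ be the number of square roots of $\Delta$ modulo $c$. For odd $\ell$,
\[
Z_\ell(s)=\sum_{i\ge0}\rho(\ell^i)\ell^{-is}=\frac{1+\ell^{-s}}{1-\chi_M(\ell)\ell^{-s}} .
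\]
By Mellin inversion, the term $h=0$ is governed by the series $\sum_c\rho(c')(c/c')c^{-s}$. This series equals $\zeta(s)L(s,\chi_M)/\zeta(2s)$, apart from the Euler factors at the primes dividing $bd$. Move the contour to the line of real part $1/2+\delta$, and use Burgess's bound $L(s,\chi_M)\ll|s|\Delta^{3/16+\delta}$ \cite{Burgess}. The term $h=0$ then equals $\mathcal Xg(d)+O(X^{7/8+O(\delta)})$, where $\mathcal X\asymp XL(1,\chi_M)$ and $g$ is multiplicative, with
\[
1-g(\ell)=\begin{cases}Z_\ell(1)^{-1}(1-2/\ell)&\ell\in\calQ,\\ Z_\ell(1)^{-1}&\ell\notin\calQ.\end{cases}
\]

For small $\delta$, the remainders add up to $O(X^{1-\delta})$. Apply the upper bound of Theorem~\ref{thm:sieve} with $\kappa=4$, bounded $C$, and $y=z=X^\delta$. By Lemma~\ref{lem:primes} and \eqref{eq:eighth}, we have $\mathcal X=X(\log X)^{o(1)}$ and $V(X^\delta)=(\log X)^{-1-1/4+o(1)}$. The lemma follows.
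\end{proof}

\subsection{Prime factors beyond $X$}

\begin{prop}\label{prop:sieve}
Let $A\in\calC$, and let $\Sigma$ be a set of $O(1)$ primes of $M$ outside $S$. There are at least $X(\log X)^{-4/5-o(1)}$ integers $n$ that satisfy the hypotheses of Proposition~\ref{prop:red} with $p>X\Lambda$ and with no $\gerq_i$ in $\Sigma$.
\end{prop}

\begin{proof}
We sift the integers $n\equiv n_A\pmod{R_0}$ with $|n|<X$. For $\ell\notin S$, mark $n$ at $\ell$ if some prime $\gerq\mid\ell$ of $M$ satisfies one of two conditions: $\gerq^2\mid\alpha_n$; or $\gerq\mid\alpha_n$ and $\gerq$ is inert or lies in $\Sigma$.

The integers marked at $\ell$ form at most two disjoint residue classes, each with modulus $\ell$ or $\ell^2$. So we may take $\mathcal X=2X/R_0$, and $|r_d|$ is at most the number of divisors of $d$. We have $g(\ell)\le2/\ell$. Except at $O(1)$ primes, $\ell g(\ell)$ equals \eqref{eq:half} up to $O(1/\ell)$.

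By Lemma~\ref{lem:primes}, the hypothesis of Theorem~\ref{thm:sieve} holds with $\kappa=1/2$ and bounded $C$ in the range $w\ge w_0=(\log X)^{32}$. For $w<w_0$, the bound $g(\ell)\le2/\ell$ costs an extra factor $O((\log w_0/\log w)^{3/2})$. So the hypothesis holds in the whole range with $C\ll(\log\log X)^{3/2}$, and then $\exp(\sqrt C)=(\log X)^{o(1)}$.

Take $z=X/\Lambda$ and $y=X/\sqrt\Lambda$. Then $s-1\asymp(\log X)^{-3/5}$, and
\[
f_{1/2}(s)\asymp(\log X)^{-3/10},\qquad \eta\le(\log X)^{-1/3+o(1)},\qquad V(z)=(\log X)^{-1/2+o(1)}.
\]
The remainders add up to $O(y\log y)$, which is negligible. Hence at least $X(\log X)^{-4/5-o(1)}$ non-zero integers $n$ are unmarked.

For such an $n$, every inert prime outside $S$ dividing $\alpha_n$ has norm at least $z$. Since $z^3>X^2$, there are at most two of them, counted with multiplicity. By Lemma~\ref{lem:parity} there is exactly one; call its norm $p$.

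Now apply Lemma~\ref{lem:upper} to $O((\log X)^{2/5})$ dyadic intervals. The number of unmarked $n$ with $p\le X\Lambda$ is at most
\[
X(\log X)^{2/5-5/4+o(1)}=X(\log X)^{-17/20+o(1)},
\]
which is negligible because $17/20>4/5$. For the other unmarked $n$ we have $\calN(n)/p<z$. So all the remaining prime factors of $\alpha_n$ outside $S$ have been sifted. They are therefore split, simple, and not in $\Sigma$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $F$ be a real quadratic field other than $\QQ(\sqrt2)$, $\QQ(\sqrt3)$, $\QQ(\sqrt7)$, and order the quartic CM fields $K\supset F$ by discriminant. The following statements hold for every CM type.
\begin{enumerate}
\item For all $K$ outside a set of density zero, and every $A\in\calC$, there is a prime of $\Qbar$ at which $A$ is the only bad member of $\calC$.
\item Let $B,k\ge1$, and let $K\in\calK(B)$ have discriminant large in terms of $F,B,k$. Let $A\in\calC$ and $A_1,\dots,A_k\in\calC\setminus\{A\}$. There are at least $\sqrt{d_K}/\log d_K$ primes $p>\sqrt{d_K}$ lying under a prime of $\Qbar$ at which $A$ is bad and no $A_i$ is bad.
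\item If $K$ is as in \emph{(2)} and $G$ has odd order, in particular if $\sharp\,\calC$ is odd, then the divisors of the $\Theta(A)$, $A\in\calC$, are linearly independent over $\QQ$.
\end{enumerate}
\end{thm}

\begin{proof}
We divide the argument into four steps.

\medskip
\noindent\textbf{Step 1: Counting fields.} The number of $K\supset F$ with $d_K\le Y$ is $\gg Y$. To see this, adjoin $\sqrt{-\beta}$ to $F$ for totally positive generators $\beta$ of squarefree ideals.

The relative discriminant of $K/F$ is squarefree away from $2$ and has bounded $2$-part. A given ideal is the relative discriminant of $O_F(1)$ fields. So if a square larger than $B$ divides $d_K$, the relative discriminant is divisible by a rational integer $c\gg_F\sqrt B$. The number of such $K$ is $\ll_F\sum_cY/c^2\ll_FY/\sqrt B$. Hence, for (1), it is enough to show for each fixed $B$ that the exceptions in $\calK(B)$ number $o(Y)$.

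\medskip
\noindent\textbf{Step 2: Almost all fields.} There are $O(1)$ possibilities for the pair $(n_A,s_A)$ of Lemma~\ref{lem:class}. Apply Lemma~\ref{lem:circle} to each of them, with $N=X^2=(bm)^2\Delta$ in dyadic ranges. The number of exceptional $\Delta\le Y$ is $\ll Y(\log Y)^{-10}$. The number of fields in $\calK(B)$ with a given $\Delta$ is at most a constant times the number of divisors of $\Delta$. By Cauchy's inequality, $o(Y)$ fields are exceptional.

For any other $K$ of large discriminant, and any $A\in\calC$, we obtain $n$ with $\calN(n)=s_Ap$ and $p\gg X^2$. So $\alpha_n$ has a single prime factor outside $S$, and it is inert by Lemma~\ref{lem:parity}. Proposition~\ref{prop:red} applies with $r=0$. It gives a prime $\gerP$ at which exactly one member $A'$ of $\calC$ is bad, and $A'\in GA$. Choose $\sigma\in\Gal(\Qbar/E)$ with $\sigma A'=A$. The prime $\sigma\gerP$ proves (1).

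\medskip
\noindent\textbf{Step 3: Separating given curves.} At a prime provided by Proposition~\ref{prop:red}, no surface outside $GA$ is bad. So we may assume that $A_i=g_iA$ with $g_i\in G\setminus\{1\}$. We need integers $n$ for which no divisor $\gerd$ of $\gerc$ has $[\gerd]\in\{g_1,\dots,g_k\}$.

Consider the integral ideals $\gerd$ in these classes that are prime to $\bar\gerd$ and to $S$. None of them is the unit ideal. By Lemma~\ref{lem:few}, only $O(1)$ of them have norm at most $\sqrt X$. For each of these, put into $\Sigma$ the prime of $M$ under one of its prime factors. Apply Proposition~\ref{prop:sieve} with this $\Sigma$.

For the resulting $n$ we have $N\gerc\le X/\Lambda$. So a divisor $\gerd$ of $\gerc$ in one of the classes $g_i$ must satisfy $\sqrt X<N\gerd\le X/\Lambda$. Its norm is squarefree, and the condition $\gerd\mid\alpha_n$ determines $n$ modulo $N\gerd$. By Lemma~\ref{lem:few}, the number of $n$ affected is
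\[
\ll\sum_Y\Bigl(1+\frac{Y^2}X\Bigr)\frac XY\ll\sqrt X+\frac X\Lambda,
\]
where $Y$ runs over dyadic values between $\sqrt X$ and $X/\Lambda$.

This leaves at least $X(\log X)^{-4/5-o(1)}$ values of $n$. For each of them, $A'$ is bad at $\gerP$ and no $g_iA'$ is bad there. Since $G$ is abelian, conjugating as in Step 2 replaces $A'$ by $A$ and $g_iA'$ by $A_i$. A prime $p>2X$ divides $\calN(n)$ for at most two values of $n$ with $|n|<X$, and $X\asymp\sqrt{d_K}$. This proves (2).

\medskip
\noindent\textbf{Step 4: Odd order.} Suppose that $\sum_Ac_A\,i_\gerP(A)=0$ for all $\gerP$, with $c_A\in\QQ$. Fix an orbit $GA$. Apply Propositions~\ref{prop:sieve} and~\ref{prop:red}, and use all the conjugates of the resulting prime over $E$. We get
\[
\sum_{\gerd\mid\gerc}c_{g[\gerd]A'}=0\qquad\text{for all }g\in G.
\]
In other words, the function $g\mapsto c_{gA'}$ is annihilated by $\prod_i(1+[\gerQ_i])$. A character of a group of odd order never takes the value $-1$, so this element is invertible in $\QQ[G]$. Hence the coefficients vanish on the orbit, which proves (3).
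\end{proof}

\subsection{Class invariants and Igusa class polynomials}
Let $F$ be as in the theorem. We draw three consequences.

\begin{cor}\label{cor:group}
Let $K$ be as in Theorem~\ref{thm:main}, part \emph{(1)} or part \emph{(3)}, and let $A\in\calC$. The numbers $u(A;\gera,\gerb)$ generate a free abelian group of rank $\sharp\,\calC-1$. The only unit in this group is $1$.
\end{cor}

\begin{proof}
In both cases the divisors of the values of $\Theta$ are linearly independent. Let $I$ be the augmentation ideal of $\ZZ[\gerC]$. By \eqref{eq:val}, the rule $u(A;\gera,\gerb)\mapsto(1-\gera)(1-\gerb)$ extends to a homomorphism from our group onto $I^2$, whose kernel consists of the units in the group. The group $I^2$ is free of rank $\sharp\,\calC-1$.

An element of the kernel is a quotient of two products of values $\Theta(\gera_jA)$, in which the factors can be matched class by class. Each matched pair contributes $N_\Phi(\gamma_j)^{-10}$, where $(\gamma_j\calO_K,\gamma_j\bar\gamma_j)$ is the ratio of the two polarized ideals. In every class invariant, the polarized ideals in the numerator and in the denominator have the same product. So $\gamma=\prod\gamma_j$ is a unit with $\gamma\bar\gamma=1$. It is therefore a root of unity, and $\gamma=\pm1$ since $K$ is not Galois. Thus the element equals $1$.
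\end{proof}

If $D$ and $\Delta$ are primes and $d_K=D^2\Delta$, then $F$ has odd narrow class number and exactly one finite prime ramifies in $K/F$. By genus theory $\gerC$ has odd order. So, for a given $D$, the corollary applies to all but finitely many of these fields.

\begin{cor}\label{cor:single}
For all but finitely many $K\in\calK(B)$, the following holds for all $A\in\calC$ and all $\gera,\gerb\ne1$ in $\gerC$. Neither $u=u(A;\gera,\gerb)$ nor $u^{-1}$ is an algebraic integer. Moreover, $E(u)$ contains the class field $L$, unless $\gera$ and $\gerb$ are distinct classes of order two.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main}(2) to separate $A$ from $\gera A$ and $\gerb A$, and again to separate $\gera A$ from $A$ and $\gera\gerb A$. By \eqref{eq:val}, $u$ has a positive valuation and a negative valuation.

Suppose that $\sigma\in\Gal(\Qbar/E)$ fixes $u$ and has image $g\ne1$ in $G$. Then the formal sum $(1-g)(1-\gera)(1-\gerb)A$ has divisor zero. It has at most eight terms. By Theorem~\ref{thm:main}(2) with $k=7$, we get $(1-g)(1-\gera)(1-\gerb)=0$ in $\ZZ[\gerC]$.

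So the character group of $\gerC$ is the union of three proper subgroups, the annihilators of $g$, $\gera$ and $\gerb$. Three proper subgroups cover a group only if they are distinct and have index two. Hence $\gera$ and $\gerb$ are distinct classes of order two.
\end{proof}

\begin{cor}
For all but finitely many $K\in\calK(B)$, the common denominator of the class polynomials of Igusa's ten coordinates has at least $\sqrt{d_K}/\log d_K$ prime factors larger than $\sqrt{d_K}$.
\end{cor}

\begin{proof}
At a prime of bad reduction, one of the ten coordinates of the curve is not integral \cite[\S2.2]{GL}. The corresponding monic polynomial then has a coefficient that is not integral at that prime. Now apply Theorem~\ref{thm:main}(2).
\end{proof}

\end{document}
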